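# Unique analytic normal forms for all planar saddle-nodes and their unfoldings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rousseau and Teyssier constructed essentially unique analytic normal forms for generic unfoldings of a planar saddle-node that have an analytic center manifold. We remove both hypotheses. Every holomorphic deformation of every saddle-node has an explicit convergent normal form, holomorphic in the parameters and unique up to diagonal linear maps. We also prove the conjecture of Rousseau and Teyssier on normal forms with a monomial twist.

## 1. Introduction

Let $\varepsilon\in(\mathbb C^d,0)$ with $d\ge0$, and let $\mathcal O=\mathbb C\{\varepsilon,x,y\}$. A subscript $0$ on an object depending on $\varepsilon$ denotes its value at $\varepsilon=0$.

A *family* is a vector field $Z\in\mathcal O\partial_x+\mathcal O\partial_y$ such that $Z_0$ is a saddle-node of codimension $k\ge1$. That is, the origin is a zero of $Z_0$ of multiplicity $k+1$ with exactly one nonzero eigenvalue. Changes of coordinates are holomorphic, fix the origin and preserve $\varepsilon$. They are *fibered* if they also preserve $x$. *Orbital equivalence* is conjugacy up to multiplication by a unit. A *center manifold* is an invariant smooth analytic hypersurface through $0\in\mathbb C^{d+2}$, transverse to the eigendirection of the nonzero eigenvalue. Generically there is none.

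Throughout, $p_j,\mu\in\mathbb C\{\varepsilon\}$ with $p_j(0)=0$, and
$$P=x^{k+1}+\sum_{j<k}p_j(\varepsilon)x^j,\qquad \lambda=1+\mu(\varepsilon)x^k,\qquad \hat X=P\partial_x+\lambda y\partial_y .$$
The pair $(k,\mu_0)$ is the usual formal orbital invariant of $Z_0$. The *generic unfoldings* of [RT] correspond to $d=k$ and $p_j=\varepsilon_j$.

### Known results

Martinet and Ramis [MR] classified saddle-node foliations by functional moduli, which were extended to generic unfoldings in [RT08]. For normal forms, the best previous results are the following.

* **With a center manifold.** Essentially unique forms were found by Loray [L] for foliations with $k=1$, by Schäfke and Teyssier [ST] for vector fields with any $k$, and by Rousseau and Teyssier [RT] for generic unfoldings. The forms of [RT] involve functions of $P^\tau y$. Conjecture 8.5 of [RT] asserts that one can use functions of $x^\tau y$, for any integer $\tau\ge0$ with $\mu_0+\tau\notin\mathbb R_{\le0}$.
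* **Without a center manifold.** For $k=1$, Loray [L], extending a result of Écalle, obtained the orbital form $x^2\partial_x+(y+xf(y))\partial_y$. It is not unique and does not cover bifurcations. General analytic forms were announced by Bruno and Elizarov, but no proof was published (see [L], [T]). Écalle's canonical synthesis [E] selects a representative of each class, but gives no explicit family.

Teyssier [T] later used a large twist parameter to obtain normal forms for individual resonant *saddles*. His introduction records that the earlier saddle-node constructions could not dispense with the center manifold.

### New results

For an integer $\tau\ge1$ put $v=v(x)=\tau^{\tau/k-5}x^\tau$. A *normal form of twist $\tau$* is a family $X/G$ with $X=\hat X+\gamma\,\partial_y$ and
$$\gamma=P\,v\sum_{j=1}^k a_j(\varepsilon)x^{j-1}+y\sum_{j=1}^k x^jR_j(\varepsilon,vy),\qquad G=q(\varepsilon,x)+\sum_{j=1}^k x^jQ_j(\varepsilon,vy).\tag{1}$$
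Here $a_j\in\mathbb C\{\varepsilon\}$, and $q\in\mathbb C\{\varepsilon\}[x]$ has degree at most $k$ with $q(0,0)\ne0$. The functions $R_j(\varepsilon,u)$ and $Q_j(\varepsilon,u)$ are holomorphic near $\{0\}\times\{|u|\le1\}$ and vanish for $u=0$. The normal form is *bounded* if
$$|a_j(0)|\le1\quad\text{and}\quad \sup_{|u|\le1}|R_j(0,u)|\le1\qquad(1\le j\le k).$$
The constant in $v$ only serves to normalize these bounds.

**Theorem A.** *Fix $k\ge1$ and $\mu_0\in\mathbb C$. There is $\tau_0=\tau_0(k,\mu_0)$ such that the following hold for families with these invariants.*

1. *Every family $Z$ is conjugate to a bounded normal form of twist $\tau$, for each sufficiently large $\tau$ (depending on $Z$).*
2. *Two bounded normal forms $X/G$ and $\tilde X/\tilde G$ of the same twist $\tau\ge\tau_0$ are orbitally equivalent if and only if a linear map*
$$(x,y)\mapsto(\alpha x,c(\varepsilon)y),\qquad \alpha^k=1,\quad c\in\mathbb C\{\varepsilon\}^\times,\tag{2}$$
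*carries $X$ to $\tilde X$. They are conjugate if and only if such a map carries $X/G$ to $\tilde X/\tilde G$.*
3. *A bounded normal form of twist $\tau\ge\tau_0$ has a center manifold if and only if $a_1=\dots=a_k=0$.*

Any two families admit a common twist, so this is a complete analytic classification. To my knowledge it is new even for a single vector field ($d=0$).

When there is a center manifold, the twist can be prescribed and no bounds are needed.

**Theorem B.** *Let $Z$ be a family with a center manifold, and let $\tau\ge0$ be an integer with $\mu_0+\tau\notin\mathbb R_{\le0}$. Then $Z$ is conjugate to $X/G$ with*
$$X=\hat X+y\sum_{j=1}^kx^jR_j(\varepsilon,x^\tau y)\,\partial_y,\qquad G=q+\sum_{j=1}^kx^jQ_j(\varepsilon,x^\tau y),$$
*where $R_j,Q_j\in u\,\mathbb C\{\varepsilon,u\}$ and $q$ is as above. Up to the maps (2), $X$ is determined by the orbital class of $Z$, and $X/G$ by its conjugacy class.*

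For generic unfoldings, the orbital part is Conjecture 8.5 of [RT]. There, fixing $p_j=\varepsilon_j$ forces $\alpha=1$.

**Proposition C.** *For $k=1$, $\mu=0$ and every $\tau\ge1$, parts 2 and 3 of Theorem A fail if "bounded" is omitted.*

We do not address the separate question of characterizing the sectorial moduli of [RT08] by a compatibility condition.

**Method.** Monomial twists come from [L] and [ST], and the idea of taking a twist large comes from [E] and [T]. Our proof uses neither sectors nor gluing. We weight the monomial $x^my^n$ with two different radii in $x$, according to the sign of $m-\tau n$. The homological operator then has a dominant monomial part, as in Grauert's division theorem, and its inverse gains a full derivative. Existence follows by contraction. Uniqueness follows by descending induction on the slope of the weight.

## 2. Preparation

This section adapts standard reductions (compare [RT08] and [RT, §4]) to arbitrary families. We use Kostov's theorem and its uniqueness clause [KR, Theorem 2.4]:

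**(K)** Every holomorphic deformation of a one-dimensional vector field with a zero of order $k+1$ is conjugate to some $(P/\lambda)\partial_x$. Every conjugacy from such a field to another one has the form $\alpha\exp\big(t(\varepsilon)(P/\lambda)\partial_x\big)$, with $\alpha^k=1$ and $t$ holomorphic.

Call $X=P\partial_x+f\partial_y$ *prepared* if $f\equiv\lambda y \pmod{(P,y^2)}$. The fields $X$ in Theorems A and B are prepared.

**Lemma 1.** *Every family is conjugate to some $X/G$ with $X$ prepared and $G$ a unit.*

*Proof.* Diagonalize $DZ_0(0)$ so that $\partial_y$ has the nonzero eigenvalue. By the implicit function theorem and Weierstrass preparation, we may also assume that the components of $Z$ generate the ideal $(P^*,y)$. Here $P^*(\varepsilon,x)$ is a Weierstrass polynomial of degree $k+1$.

Regard $\xi$ as an extra parameter and subtract from $Z$ the constant vector $Z(\varepsilon,\xi,0)$. The resulting field vanishes at $(\xi,0)$. It has there one eigenvalue near $0$ and another, $\Lambda(\varepsilon,\xi)$, which is a unit. The classical strong invariant curve theorem, with holomorphic parameters, gives a linearizing parametrization $\Sigma(\varepsilon,\xi,t)$ of that curve:
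$$\Sigma(\varepsilon,\xi,0)=(\xi,0),\qquad \Sigma_t(0)=(0,1),\qquad \Lambda t\,\Sigma_t=Z\circ\Sigma-Z(\varepsilon,\xi,0).$$

Use $(\xi,t)\mapsto\Sigma$ as a change of coordinates. Since $P^*(\varepsilon,\xi)$ divides $Z(\varepsilon,\xi,0)$,
$$\Sigma^*Z=P^*A_1\partial_\xi+(\Lambda t+P^*A_2)\partial_t .$$
The multiplicity at $\varepsilon=0$ is $k+1$, so $A_1$ is a unit. Dividing by $A_1$ gives $P^*\partial_\xi+f^*\partial_t$, where $f^*\equiv l(\varepsilon,\xi)t \pmod{(P^*,t^2)}$ for a unit $l$. Now apply (K) to $(P^*/l)\partial_\xi$. ∎

**Lemma 2.** *Let $X,\tilde X$ be prepared and let $G,H,\tilde G$ be units.*

*(a) If $G-H\in X\mathcal O$, then $X/G$ and $X/H$ are conjugate.*

*(b) Suppose that $X/G$ and $\tilde X/\tilde G$ are conjugate. After applying a rotation $x\mapsto\alpha x$ with $\alpha^k=1$ to the latter, we have $(\tilde P,\tilde\mu)=(P,\mu)$, and there is a fibered change $\Phi$ with $\Phi_*X=\tilde X$ and $G-\tilde G\circ\Phi\in X\mathcal O$.*

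*Proof.* (a) Let $\varphi^t$ be the flow of $X$. For $T\in\mathcal O$ put $\Theta_T(p)=\varphi^{T(p)}(p)$. This is a change of coordinates, because $X(0)=0$. It carries $X/G$ to $X/H$ exactly when $G=(1+XT)\,H\circ\Theta_T$. Equivalently,
$$G-H=XS,\qquad\text{where } S=\int_0^{T}H\circ\varphi^t\,dt.\tag{3}$$
Given $S$, which we may assume vanishes at $0$, the implicit function theorem provides $T$.

(b) Let $\Psi=(\xi,\psi)$ be the conjugacy. Then $D\Psi_0(0)$ is diagonal, the ideals $(\tilde P(\xi),\psi)$ and $(P,y)$ coincide, and for some unit $V$
$$X\xi=V\tilde P(\xi),\qquad X\psi=V\tilde f(\xi,\psi).\tag{4}$$

Work first modulo $P$, in $\mathcal A[[y]]$, where $\mathcal A=\mathbb C\{\varepsilon,x\}/(P)$. The series $U=\tilde P(\xi)$ has no constant term and satisfies $fU_y=V\tilde P'(\xi)U$. A first nonzero term $U_ny^n$ would satisfy
$$\big(n\lambda-V\tilde P'(\xi)|_{y=0}\big)U_n=0,$$
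which is impossible because the first factor is a unit. So $U=0$, and (4) gives $\xi_y\equiv0\pmod P$.

Put $\chi=\xi|_{y=0}$. The coefficient of $y$ in the second equation of (4), and the first equation at $y=0$, give
$$V|_{y=0}\,\tilde\lambda(\chi)\equiv\lambda\pmod P,\qquad V|_{y=0}\,\tilde P(\chi)\equiv P\chi'\pmod{P^2}.$$
Hence $\chi^*(\tilde\lambda\,dx/\tilde P)=\lambda\,dx/P+dS_1$ for a holomorphic $S_1(\varepsilon,x)$.

Let $\vartheta(x)$ be the flow of $(P/\lambda)\partial_x$ from $x$ at time $S_1(x)$. Then $\vartheta^*(\lambda\,dx/P)=\lambda\,dx/P+dS_1$, so (K) applies to $\chi\circ\vartheta^{-1}$. These flows are the identity modulo $P$. After a rotation we therefore have $(\tilde P,\tilde\mu)=(P,\mu)$ and $\xi=x+P\zeta$ with $\zeta\in\mathcal O$.

The first component of $\varphi^t$ is $x+P\,E(\varepsilon,x,t)$, where $E(0,0,t)=t$ for all $t\in\mathbb C$. Solve $E(\varepsilon,x,T)=\zeta$ for $T\in\mathcal O$. Then $\Phi=\Psi\circ\Theta_T^{-1}$ is fibered and carries $X$ to a multiple of $\tilde X$. Comparing the $\partial_x$-components gives $\Phi_*X=\tilde X$. Finally, apply (3) with $H=\tilde G\circ\Phi$. ∎

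Rotations preserve the classes of normal forms in both theorems, including the bounds.

## 3. The linear problem

### 3.1. Weighted algebras

A *frame* consists of an integer $\sigma\ge0$, its *slope*, and radii
$$0<r_1\le r_2,\qquad 0<\rho_2\le\rho_1\le\tfrac18,\qquad r_1^\sigma\rho_1=r_2^\sigma\rho_2 .$$
Its weight is
$$w(m,n)=\max(r_1^m\rho_1^n,\ r_2^m\rho_2^n).$$
The maximum is the first term when $m\le\sigma n$, and the second when $m\ge\sigma n$. For $g=\sum g_{mn}x^my^n$ set
$$\|g\|=\sum|g_{mn}|w(m,n),\qquad \|g\|'=\sum(1+m+n)|g_{mn}|w(m,n),\qquad |g|=\sum|g_{mn}|r_2^m .$$
Let $B$ and $B'$ be the Banach spaces defined by the first two norms. Products of spaces carry the sum norm.

The weight is submultiplicative, so $B$ is a Banach algebra. We have $\|x\|=r_2$, $\|y\|=\rho_1$, $\|g\|\le|g|$, and
$$\|g_x\|\le\frac{\|g\|'}{r_1},\qquad \|g_y\|\le\frac{\|g\|'}{\rho_2},\qquad \rho_2\le\frac{\|yg\|}{\|g\|}\le\rho_1,\qquad \rho_2\le\frac{\|yg\|'}{\|g\|'}\le2\rho_1.\tag{5}$$
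The substitution $F(x,\phi)=\sum F_{mn}x^m\phi^n\in B$ is holomorphic in $(F,\phi)$ for $|F|<\infty$ and $\|\phi\|<1$. For $\|\phi\|,\|\psi\|\le\frac12$, the inequality $n2^{1-n}\le1$ gives
$$\|F(x,\phi)\|\le|F|,\qquad \|F(x,\phi)-F(x,\psi)\|\le|F|\,\|\phi-\psi\|.\tag{6}$$

### 3.2. Division in one variable

For $\nu\in\mathbb Z$ let $\ell_\nu=x^{k+1}\partial_x+\nu\lambda_0$. Thus
$$\ell_\nu x^m=\nu x^m+(m+\nu\mu_0)x^{m+k},\qquad \hat X_0\big(h(x)y^n\big)=(\ell_nh)\,y^n.$$

**Lemma 3.** *Let $\nu\neq0$ and $s\ge0$ be integers, let $0<\theta<1$, and put $w_m=\max(r_1^{m-s},r_2^{m-s})$. Assume that*
$$|m+\nu\mu_0|\,r_1^k\le\theta|\nu|\quad(0\le m\le s-k),\qquad |\nu|\le\theta\,|m+\nu\mu_0|\,r_2^k\quad(m>s).$$
*If $\sum|g_m|w_m<\infty$, there is a unique series $h(x)$ with $\sum(1+m)|h_m|w_m<\infty$ and $g-\ell_\nu h\in x^{s+1}\mathbb C[x]_{<k}$. It satisfies*
$$\sum(1+m+|\nu|)|h_m|w_m\le\frac{2+|\mu_0|+s/|\nu|+r_2^{-k}}{1-\theta}\sum|g_m|w_m .$$

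*Proof.* Let $\Pi$ delete the monomials $x^{s+1},\dots,x^{s+k}$. Then $\Pi\ell_\nu=D+E$, where
$$Dx^m=\begin{cases}\nu x^m&m\le s,\\ (m+\nu\mu_0)x^{m+k}&m>s,\end{cases}\qquad 
Ex^m=\begin{cases}(m+\nu\mu_0)x^{m+k}&m\le s-k,\\ 0&s-k<m\le s+k,\\ \nu x^m&m>s+k.\end{cases}$$

Put $d_m=|\nu|$ for $m\le s$, and $d_m=|m+\nu\mu_0|r_2^k$ for $m>s$. Then $D$ is an isometry from the space with norm $\sum d_m|h_m|w_m$ onto the range of $\Pi$. By hypothesis, $E$ has norm at most $\theta$ between these spaces. So $D+E$ has an inverse of norm at most $1/(1-\theta)$.

It remains to compare the weights. We have $d_m=O(1+m)$ and $1+|\nu|\le2d_m$. Also $m\le(s/|\nu|)d_m$ for $m\le s$, and $m\le(r_2^{-k}+|\mu_0|)d_m$ for $m>s$. ∎

### 3.3. The homological operators

Let $\mathcal E\subset B$ be the closed span of $1,x,\dots,x^k$ and of the monomials $x^{\sigma n+j}y^n$ with $n\ge1$ and $1\le j\le k$. Put
$$\mathcal N=x^{\sigma+k+1}\mathbb C[x]_{<k}\oplus y\mathcal E,\qquad Lh=\hat Xh-\lambda h.$$
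By (5), $\hat X$ and $L$ are bounded operators $B'\to B$, holomorphic in $\varepsilon$. Define
$$\mathcal M:\{S\in B':S(0,0)=0\}\times\mathcal E\to B,\qquad (S,W)\mapsto\hat X_0S+W,$$
$$\mathcal L:\{h\in B':h_y(0,0)=0\}\times\mathcal N\to B,\qquad (h,\beta)\mapsto L_0h+\beta .$$
Both preserve the degree in $y$, and
$$\mathcal L(yS,yW)=y\,\mathcal M(S,W).\tag{7}$$

**Lemma 4.** *Suppose that for some $0<\theta<1$,*
$$r_1^k|t+\mu_0|\le\theta\quad(0\le t\le\sigma),\qquad r_2^k|t+\mu_0|\ge1/\theta\quad(t\ge\sigma).\tag{8}$$
*Then $\mathcal M$ is invertible, and*
$$\|\mathcal M^{-1}\|\le C(\mu_0)\,\frac{(1+\sigma+r_2^{-k})(1+r_2^k)}{1-\theta}.$$
*The restriction of $\mathcal L$ to series divisible by $y^2$, in source and target, is also invertible.*

*Proof.* We solve $\hat X_0S+W=g$ in each degree $n$ in $y$. For $n\ge1$, apply Lemma 3 with $\nu=n$ and $s=\sigma n$, noting that $w(m,n)=(r_2^\sigma\rho_2)^nw_m$. For $n=0$ the solution is $\sum_{m\ge1}g_{m+k,0}\,x^m/m$, whose norm in $B'$ is at most $2r_2^{-k}\|g\|$.

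Sum over $n$. Then bound $W=g-\hat X_0S$ using
$$\|\hat X_0S\|\le\big(1+(1+|\mu_0|)r_2^k\big)\|S\|'.$$
The last assertion follows from (5) and (7). ∎

Put $M_*=|\mu_0|+1$ and $\kappa=e^{4(M_*+1)}$. For $\sigma\ge\max(k,2M_*+2)$, $M\in\{M_*,M_*+1\}$ and $0<\rho\le\frac18$, the *standard frame* $(\sigma,M,\rho)$ has slope $\sigma$ and
$$r_1=(\sigma+M)^{-1/k},\qquad r_2=(\sigma-M)^{-1/k},\qquad \rho_1=\rho .$$
In such a frame,
$$r_1\le\sigma^{-1/k}\le r_2\le1,\qquad \rho_1/\rho_2=(r_2/r_1)^\sigma\le e^{2M\sigma/(\sigma-M)}\le\kappa.\tag{9}$$

**Lemma 5.** *In a standard frame, $\mathcal M$ and $\mathcal L$ are invertible, with inverses of norm at most $C(\mu_0)\sigma^2$.*

*Proof.* Since $|\mu_0|\le M-1$, condition (8) holds for both $\mu_0$ and $-\mu_0$ with $\theta=1-1/(\sigma+M)$. Lemma 4 then handles $\mathcal M$. By (5), (7) and (9), it also handles $\mathcal L$ on series divisible by $y$.

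On series in $x$ alone, $L_0=\ell_{-1}$. Apply Lemma 3 with $\nu=-1$ and $s=\sigma+k$. The weight there is uniformly equivalent to $w(m,0)=r_2^m$, up to a constant factor, because (9) gives
$$r_2^m\le r_2^sw_m\le\kappa^2r_2^m .$$
This bounds $h$. The remainder $\beta=g-\ell_{-1}h$ is bounded as in Lemma 4. ∎

## 4. The nonlinear equation

Fix a frame. Let $J:\mathcal N\to B$ be the operator
$$J(x^{\sigma+k+1}a+yW)=P\,x^\sigma a+yW\qquad(a\in\mathbb C[x]_{<k},\ W\in\mathcal E).$$
It is holomorphic in $\varepsilon$, and $J_0$ is the inclusion.

Let $c\in\mathbb C\{\varepsilon\}$ with $|c_0|\le1$. Let $F$ and $\gamma$ be holomorphic near $\{0\}\times\{|x|\le r_2,\ |y|\le1\}$. Both existence and uniqueness will come from the equation
$$Lh+J\beta+c\gamma+(\gamma+J\beta)\,h_y=F(x,cy+h).\tag{10}$$
A *solution* is a holomorphic germ $\varepsilon\mapsto z=(h,\beta)$, with values in the domain of $\mathcal L$, that satisfies (10).

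**Lemma 6.** *Put $\delta=|F_0|+|\gamma_0|$. Suppose that $\|\mathcal L^{-1}\|\le K$ and*
$$2K\delta<b\le\tfrac14,\qquad K(\delta+b)\le\rho_2/2 .$$
*Then (10) has exactly one solution with $\|z_0\|\le b$, and it satisfies $\|z_0\|\le2K\delta$. If $y^2$ divides $F$ and $\gamma$, the same holds within the series divisible by $y^2$, assuming only that the restriction of $\mathcal L$ has an inverse of norm at most $K$.*

*Proof.* At $\varepsilon=0$ the equation reads $z=\mathcal L^{-1}\mathcal Q(z)$, where
$$\mathcal Q(h,\beta)=F_0(x,c_0y+h)-c_0\gamma_0-(\gamma_0+\beta)h_y .$$
By (5) and (6), $\|\mathcal Q(0)\|\le\delta$, and $\mathcal Q$ is Lipschitz on $\{\|z\|\le b\}$ with constant $(\delta+b)/\rho_2$. So $\mathcal L^{-1}\mathcal Q$ is a $\frac12$-contraction of this ball. Its fixed point has norm at most $2K\delta<b$, and $\mathcal L-D\mathcal Q$ is invertible there.

The holomorphic implicit function theorem extends the fixed point uniquely to a germ in $\varepsilon$. In the last case of the statement, every term of (10) remains divisible by $y^2$, so the same proof applies. ∎

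In a standard frame, call a solution *small* if $\|z_0\|\le\sigma^{-5/2}$.

**Proposition 7.** *There is $\sigma_*=\sigma_*(k,\mu_0,\rho)$ such that the following hold in each standard frame $(\sigma,M,\rho)$ with $\sigma\ge\sigma_*$.*

*(a) If $\delta\le6k\kappa\sigma^{-5}$, then (10) has exactly one small solution, and $\|z_0\|\le 2C(\mu_0)\sigma^2\delta$.*

*(b) If $\varepsilon\mapsto g\in B$ is holomorphic and $\|g_0\|\le\sigma^{-5/2}$, then*
$$(S,W)\mapsto(\hat X+g\,\partial_y)S+W$$
*is an isomorphism from the domain of $\mathcal M$ onto $B$ for $\varepsilon$ near $0$, with holomorphic inverse.*

*Proof.* We have $K=O(\sigma^2)$ by Lemma 5, and $\rho_2\ge\rho/\kappa$ by (9). For (a), apply Lemma 6 with $b=\sigma^{-5/2}$. In (b), the operator at $\varepsilon=0$ differs from $\mathcal M$ by at most $\sigma^{-5/2}/\rho_2=o(\sigma^{-2})$. ∎

We shall mainly use the frames
$$\mathfrak F_\sigma=\big(\sigma,\,M_*+1,\,\tfrac18\big),\qquad \mathfrak f_\sigma=\big(\sigma,\,M_*,\,\tfrac1{8\kappa}\big).$$
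By (9), the weight of $\mathfrak F_\sigma$ is at least $(\sigma-M_*-1)^{-m/k}(8\kappa)^{-n}$. Consequently:

**(D)** The weight of $\mathfrak F_\sigma$ dominates the weights of $\mathfrak f_\sigma$, of $\mathfrak f_{\sigma-1}$, and of every frame $(\sigma,M_*,\rho)$ with $\rho\le1/(8\kappa)$.

## 5. Existence: proof of Theorem A(1)

By Lemma 1, start with $X/G$, where $X=P\partial_x+f\partial_y$ is prepared.

**Step 1: Dulac's finite-order reduction.** A fibered change independent of $\varepsilon$ achieves $f_0=\lambda_0y+O(x^{16k})$. We recall why.

First linearize $f_0(0,y)\partial_y$ by a change tangent to the identity. Suppose next that, for some $m\ge1$,
$$f_0=\lambda_0y+x^m\sum_n e_ny^n+O(x^{m+1}).$$
Substituting $y+x^m\sum_{n\neq1}e_ny^n/(n-1)$ for $y$ removes the terms with $n\ne1$. For $m\le k$, the terms with $n=0,1$ are absent by preparedness, which these substitutions preserve. For $m>k$, substituting $y\exp\big(e_1x^{m-k}/(m-k)\big)$ removes the remaining term.

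After rescaling $y$, we thus have $X=\hat X+F\partial_y$ with $F_0=O(x^{16k})$. Both $F$ and $G$ are holomorphic near $\{0\}\times\{|x|\le r,\ |y|\le1\}$, for some $r>0$.

**Step 2: the orbital part.** Work in $\mathfrak F_\tau$ with $\tau$ large, so that $|F_0|=O(\tau^{-16})$. Proposition 7(a), with $c=1$ and $\gamma=0$, gives a solution with
$$\|h_0\|'+\|\beta_0\|=O(\tau^{-14}).$$
Put $\phi=y+h$ and $N=\hat X+(J\beta)\partial_y$. Equation (10) says that $N\phi=\lambda\phi+F(x,\phi)$. Evaluating it at the origin gives $h_0(0,0)=0$, and $\phi_y(0)=1$ by construction. Hence $(x,\phi)$ is a fibered change carrying $N$ to $X$.

We have $J\beta\equiv e\,y\pmod{(P,y^2)}$ for a polynomial $e(\varepsilon,x)$ of degree at most $k$. We claim that $e=0$. Let $(x,\psi)$ carry $N$ to the original prepared field, so that $N\psi=f(x,\psi)$, and reduce modulo $P$. At $y=0$ we get $\psi(x,0)\cdot(\text{unit})\equiv0$, so $\psi(x,0)\equiv0$. The coefficient of $y$ then gives
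$$(\lambda+e)\,\psi_y(x,0)\equiv\lambda\,\psi_y(x,0).$$
Thus $P$ divides $e$, and $e=0$.

**Step 3: the time.** The function $G(x,\phi)$ is a holomorphic germ with values in $B$. By Proposition 7(b), $G(x,\phi)=NS+W$ with $W\in\mathcal E$. Then $W(0)=G(0)\ne0$, and Lemma 2(a) shows that $Z$ is conjugate to $N/W$.

**Step 4: the bounds.** Substitute $\tau^{-6}y$ for $y$ in $N/W$. The result has the shape (1). By (9),
$$w(m,n)\ge\tau^{-m/k}(8\kappa)^{-n}.$$
So for $n\ge1$, the coefficient of $x^{\tau n+j}y^{n+1}$ in $\beta$ has modulus at most $\|\beta\|\,\tau^{\tau n/k+1}(8\kappa)^{n+1}$. The substitution multiplies it by $\tau^{-6n}$, and dividing by $\tau^{(\tau/k-5)n}$ gives the coefficient $R_{j,n}$ of $u^n$ in $R_j$. The same computation applies to $W$. Hence
$$|R_{j,n}|\le8\kappa\tau\,\|\beta\|\,(8\kappa/\tau)^n,\qquad |Q_{j,n}|\le\tau\,\|W\|\,(8\kappa/\tau)^n .$$

The coefficient of $x^{\tau+k+j}$ in $\beta_0$ has modulus at most $\|\beta_0\|\tau^{\tau/k+2}$, and the substitution multiplies it by $\tau^6$. Therefore
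$$|a_j(0)|\le\tau^{13}\|\beta_0\|=O(1/\tau).$$
For large $\tau$, the functions $R_j$ and $Q_j$ are holomorphic for small $\varepsilon$ and $|u|<\tau/(8\kappa)$, and the normal form is bounded. ∎

## 6. Uniqueness: proof of Theorem A(2) and (3)

A conjugacy between normal forms is only a germ, so it need not belong to the Banach space of slope $\tau$. We show that it belongs to one of very large slope, and then lower the slope one step at a time.

Choose $\tau_0\ge\max(5k,2M_*+2)$, larger than the thresholds $\sigma_*$ for $\rho=1/8$ and $\rho=1/(8\kappa)$, and such that $6k\kappa\tau_0^{-5}\le\tau_0^{-5/2}$. This choice depends only on $k$ and $\mu_0$.

Let $\tau\ge\tau_0$. In any standard frame of slope $\sigma\ge\tau$, (9) gives
$$v(r_2)=\tau^{-5}(\tau/\sigma)^{\tau/k}(\sigma r_2^k)^{\tau/k}\le\kappa\sigma^{-5}\le\tfrac12 .$$
So for a bounded normal form of twist $\tau$, both $\gamma$ and $G$ are holomorphic near $\{0\}\times\{|x|\le r_2,\ |y|\le1\}$. Cauchy's inequalities give
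$$|\gamma_0|\le k\,v(r_2)+k\sum_{n\ge1}v(r_2)^n\le3k\kappa\sigma^{-5}.\tag{11}$$

**Proposition 8.** *Let $\gamma$ and $\tilde\gamma$ come from bounded normal forms of twist $\tau\ge\tau_0$ with the same $P$ and $\mu$. Suppose that $\phi\in\mathcal O$ vanishes at the origin and*
$$(\hat X+\gamma\,\partial_y)\phi=\lambda\phi+\tilde\gamma(x,\phi).$$
*Put $c(\varepsilon)=\phi_y(\varepsilon,0,0)$. If $|c_0|\le1$, then $\phi=cy$.*

*Proof.* Put $h=\phi-cy$. As an identity of germs, $(h,0)$ satisfies (10) with $F=\tilde\gamma$, for every slope. By (11) and Proposition 7(a), this equation has a unique small solution $z^\sigma$ in $\mathfrak F_\sigma$ for each $\sigma\ge\tau$. We claim that $z^\sigma=(h,0)$.

*Large $\sigma$.* Both $\gamma_0$ and $\tilde\gamma_0$ are divisible by $x^{\tau+1}$, hence so is $L_0h_0$. On the coefficient of $y^n$, the operator $L_0$ acts as $\ell_{n-1}$. For $n\ne1$ this preserves the order in $x$. For $n=1$ it raises the order by $k$, because $h_y(0,0)=0$. Thus $h_0$ is divisible by $x^{\tau+1-k}$, and in particular by $x^{4k}$.

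Choose $\rho\le1/(8\kappa)$ so that $h$ is holomorphic near $\{0\}\times\{|x|,|y|\le2\rho\}$. In the frame $(\sigma,M_*,\rho)$ with $\sigma$ large, $h$ is a holomorphic germ with values in $B'$, and
$$\|h_0\|'=O(r_2^{4k})=O(\sigma^{-4}).$$
So $(h,0)$ is a small solution in this frame. By (D), so is $z^\sigma$. They coincide by Proposition 7(a).

*Descent.* Suppose that $z^\sigma=(h,0)$ with $\sigma>\tau$. By (D), $(h,0)$ is a small solution in $\mathfrak f_{\sigma-1}$. Here we use that its second component is zero, so it lies in the space $\mathcal N$ of any slope. By (D) again, $z^{\sigma-1}$ is a small solution in $\mathfrak f_{\sigma-1}$. Hence $z^{\sigma-1}=(h,0)$. Only finitely many steps are needed to reach $\tau$, so we may shrink the parameter neighborhood at each step. The claim follows.

*Slope $\tau$.* By (1), we can write $\tilde\gamma(x,cy)-c\gamma=J\beta$ with $\beta\in\mathcal N$. Then $(0,\beta)$ solves (10) in $\mathfrak F_\tau$, and it is small by (11). Therefore $(0,\beta)=z^\tau=(h,0)$, and $h=0$. ∎

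**Proof of A(2).** The "if" parts are clear. Suppose that the normal forms are orbitally equivalent. By Lemma 2(b), after a rotation there is a fibered change $\Phi=(x,\phi)$ with $\Phi_*X=\tilde X$. Exchanging the two forms if necessary, we may assume $|\phi_y(0)|\le1$. Proposition 8 gives $\Phi=(x,cy)$.

If the forms are conjugate, Lemma 2(b) also gives
$$W:=G-\tilde G\circ\Phi=XS,\qquad S\in\mathcal O,$$
where we may assume $S(\varepsilon,0,0)=0$. By (11) and Proposition 7(b), the equation $XS^\sigma+W^\sigma=W$ has a unique solution $(S^\sigma,W^\sigma)$ in $\mathfrak F_\sigma$ for each $\sigma\ge\tau$.

We repeat the descent. For small $\rho$ and large $\sigma$, both $(S,0)$ and $(S^\sigma,W^\sigma)$ solve this equation in $(\sigma,M_*,\rho)$, so they are equal. If they are equal for some $\sigma>\tau$, then (D) and uniqueness in $\mathfrak f_{\sigma-1}$ give equality for $\sigma-1$. At slope $\tau$ we have $W\in\mathcal E$, so $(0,W)$ is also a solution. Hence $W=0$, and $\Phi$ carries $X/G$ to $\tilde X/\tilde G$. ∎

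**Proof of A(3).** If all $a_j$ vanish, then $\{y=0\}$ is invariant. Conversely, a center manifold of $\hat X+\tilde\gamma\,\partial_y$ is a graph $y=s(\varepsilon,x)$ with $s(0)=0$ and
$$Ps'=\lambda s+\tilde\gamma(x,s).$$
Apply Proposition 8 with $\gamma=0$, $\phi=s$ and $c=0$. It gives $s=0$, and hence $\tilde\gamma(x,0)=0$. ∎

## 7. Proof of Theorem B

**Existence.** By Theorem A(1) and (3), $Z$ is conjugate to a normal form of some large twist with all $a_j=0$. Write it as $(\hat X+F\partial_y)/G$. Then $y^2$ divides $F$, and both $F$ and $G$ are holomorphic near the whole line $\{\varepsilon=0,\ y=0\}$. This allows us to take $r_2$ arbitrarily large.

The hypothesis on $\tau$ says that $\inf_{t\ge\tau}|t+\mu_0|>0$. We can therefore fix a frame of slope $\tau$, with $r_1$ small and $r_2$ large, in which (8) holds with $\theta=\frac12$.

Rescaling $y$ replaces $F$ by $\eta^{-1}F(x,\eta y)$ and $G$ by $G(x,\eta y)$. For small $\eta$, these are holomorphic near $\{0\}\times\{|x|\le r_2,\ |y|\le1\}$, and $|F_0|=O(\eta)$.

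Lemmas 4 and 6, with $c=1$ and $\gamma=0$, now give a solution $(h,\beta)$ of (10) that is divisible by $y^2$ and has norm $O(\eta)$ at $\varepsilon=0$. The change $(x,y+h)$ carries $N=\hat X+\beta\,\partial_y$ to $\hat X+F\partial_y$.

For small $\eta$ and $\varepsilon$, the operator $(S,W)\mapsto NS+W$ is close to $\mathcal M$, hence invertible. So $G(x,y+h)=NS+W$ with $W\in\mathcal E$. By Lemma 2(a), $Z$ is conjugate to $N/W$, which has the required form.

**Uniqueness.** We first prove that for $n\ge1$ and $h\in\mathbb C\{\varepsilon,x\}$,
$$Ph'+n\lambda h\in x^{\tau n+1}\,\mathbb C\{\varepsilon\}[x]_{<k}\quad\Longrightarrow\quad h=0.\tag{12}$$
Suppose $h\ne0$, and let $\sum g_mx^m$ be a nonzero coefficient of lowest degree in its expansion in $\varepsilon$. This is a convergent series whose image under $\ell_n$ lies in $x^{\tau n+1}\mathbb C[x]_{<k}$. Thus $g_m=0$ for $m\le\tau n$, and
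$$n\,g_{m+k}=-(m+n\mu_0)\,g_m\qquad(m>\tau n).$$
The factors $m+n\mu_0$ are nonzero and tend to infinity. So the series diverges, a contradiction.

Now take two orbitally equivalent forms $X$ and $\tilde X$. After a rotation, Lemma 2(b) gives a fibered conjugacy $(x,\phi)$. The function $s=\phi|_{y=0}$ satisfies $Ps'=\lambda s+O(s^2)$. Give $x$ weight $1$ and each parameter weight $2$. Then $P\partial_x$ raises the weighted order, so $s=0$.

The coefficient of $y$ in the conjugacy equation shows that $\phi_y|_{y=0}$ depends only on $\varepsilon$. After a map (2), we may assume $\phi=y+O(y^2)$. If $h\,y^{n+1}$ were the first nonzero term of $\phi-y$, the coefficient of $y^{n+1}$ in the conjugacy equation would contradict (12). Hence $\phi=y$ and $X=\tilde X$.

If the families are conjugate, we also have $G-\tilde G=XS$. At $y=0$ this reads $q-\tilde q=P\,\partial_xS(x,0)$, so both sides vanish. We may therefore assume $S(x,0)=0$. A first nonzero term $h\,y^n$ of $S$ would again contradict (12). Thus $G=\tilde G$. ∎

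## 8. Proof of Proposition C

Consider the normal forms of twist $\tau$
$$X_t=x^2\partial_x+\big(y+t\,x^{\tau+2}+x^{\tau+1}y^2\big)\partial_y,\qquad t\in\mathbb C .$$
We find $t\neq0$ such that $X_t$ has a center manifold. This shows that A(3) fails without the bounds. By Theorem B and a rescaling of $y$, this $X_t$ is also conjugate to a normal form of twist $\tau$ that leaves $\{y=0\}$ invariant. No map (2) relates the two, so A(2) fails as well.

Put $N=2\tau+1$. The graph $y=-x^{1-\tau}Y'/Y$ is invariant if
$$x^2Y''-(\tau-1)xY'-Y'+t\,x^NY=0 .$$
The formal solution $Y=1+\sum_{m\ge1}Y_mx^m$ satisfies
$$(m+1)Y_{m+1}=m(m-\tau)Y_m+t\,Y_{m-N}.$$
In particular $Y_1=\dots=Y_N=0$ and $(N+1)Y_{N+1}=t$. If $Y$ converges, the graph is a center manifold.

For $m>N$ put $z_m=mY_m/\Gamma(m-\tau)$. Then $z_{N+1}=\dots=z_{2N+1}=t/\Gamma(\tau+2)$, and for $m>2N$,
$$z_{m+1}=z_m+t\,e_mz_{m-N},\qquad 0<e_m=\frac{\Gamma(m-N-\tau)}{(m-N)\,\Gamma(m+1-\tau)}=O(m^{-N-2}).$$

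The $z_m$ are polynomials in $t$ of unbounded degree. Their coefficients are nonnegative and nondecreasing in $m$, and
$$|z_m(t)|\le|t|\prod_l(1+e_l|t|).$$
So they converge to a transcendental entire function of order at most $1/(N+2)<1$. By Hadamard's factorization theorem, this function has a zero $t\neq0$.

For such $t$ we have $z_m=-t\sum_{l\ge m}e_lz_{l-N}$. The numbers $\zeta_m=\sup_{l\ge m}|z_l|$ therefore satisfy $\zeta_m\le Cm^{-N}\zeta_{m-N}$. Hence $|z_m|\le C_1^m/m!$ for some constant $C_1$, and $Y$ converges. ∎
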